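# Randomization Makes Any Additional Information Worth Its Entropy for Delaunay Triangulations and Related Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much additional information can help the classical planar constructions. Let $\mu$ be any probability distribution on the possible results. We show that the true result $D$ can be computed with $(1+\varepsilon)\log_2(1/\mu(D))+O_\varepsilon(n)$ geometric tests in expectation. This matches the information-theoretic lower bound up to $\varepsilon$ and the linear term.

The theorem applies to Delaunay triangulations, to convex hulls of points in convex position in $\mathbb R^3$, and to visibility maps and Voronoi diagrams of disjoint segments. It counts tests only. We also give a real RAM algorithm that computes the Delaunay triangulation in $O(n\log(2+X/n))$ expected time from a triangulation with $X$ crossings with it, or with $X$ violations of the empty circle property. This answers a question of Cabello, Chan and Giannopoulos.

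## 1 Introduction

A Delaunay triangulation costs $\Theta(n\log n)$ when nothing is known about the data, but often something is known. Extending a method of Seidel [26], Devillers [15] showed that randomized incremental construction takes $O(n\log^* n)$ expected time whenever additional information allows the conflicts of a sample to be computed in linear time. This covers the triangulation of a simple polygon, its skeleton, and the Delaunay triangulation of points whose Euclidean minimum spanning tree is given. All three problems have linear-time algorithms today [9, 11, 12], as do several other situations [10, 23, 24]. Each needed an argument of its own. Which information makes these problems easier in general, and by how much?

There is an obvious limit. If the information leaves $M$ possible results, then $\log_2 M$ yes/no tests are necessary. For sorting, Fredman [17] proved that $\log_2M+2n$ comparisons suffice, whatever the information.

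In geometry we know of such results only for special kinds of information. Ailon et al. [2] reach the entropy of the Delaunay triangulation, up to a constant factor, when the points are drawn independently. Adaptive bounds are known for convex hulls [1, 20]. Chan and Zheng [8] extend Fredman's method to geometry, but they count sign patterns of the tests, which costs $\Theta(n\log n)$ bits for our problems. The equivalence between Delaunay triangulations and quadtrees [23] suggests a reduction to sorting. That route would lose a constant factor, need other tests, and apply neither to polytopes nor to segments.

This paper proves a geometric counterpart of Fredman's theorem. The information is described by an arbitrary distribution $\mu$ on the possible results, and a randomized incremental algorithm finds the true result $D$ with
$$(1+\varepsilon)\log_2\frac1{\mu(D)}+O_\varepsilon(n)$$
tests in expectation (Theorem 5). For Delaunay triangulations, these are in-circle tests, orientation tests and comparisons of abscissae. Thus they are asymptotically as powerful as arbitrary yes/no questions about the data. As in Fredman's theorem, the computation that chooses the tests may take exponential time.

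We also obtain a true running time when the information is an approximate answer. Cabello, Chan and Giannopoulos [7] repair a triangulation in $O(n\log^*n+n\log d)$ deterministic time if *every* edge crosses at most $d$ Delaunay edges, or *every* circumcircle contains at most $d$ points. They ask for $O(n+X)$, or better $O(n\log(2+X/n))$, where $X$ is the *total* number of crossings or of violations. Theorem 11 gives the better bound, in expectation, for both measures.

## 2 Regions, Tests and Information

### 2.1 Description of the Problem

We use the framework of [14, 15]. The input is a set $S$ of $n$ labelled *objects* in general position. A *region* is defined by a bounded number of objects, and other objects may be in *conflict* with it.

For $R\subseteq S$, the *diagram* $D(R)$ consists of the regions defined by $R$ and in conflict with no object of $R$, together with their adjacencies. Regions are named by the labels of their defining objects and $O(1)$ further bits, so a diagram is purely combinatorial. The goal is to compute $D(S)$.

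A *test* is a yes/no question about a bounded number of objects. We use the tests of the ordinary incremental algorithm. We also use orientation tests and comparisons of abscissae, on points each determined by a bounded number of objects. Equal abscissae are ordered by ordinate. Until Section 5.3, the cost of an algorithm is its number of tests.

The additional information is a probability distribution $\mu$ on the possible diagrams, called the *prior*. Our algorithms are correct whatever the prior. Logarithms are in base 2, $0<\varepsilon\le1$, and $O_\varepsilon$ hides constants depending on $\varepsilon$.

### 2.2 The Influence Graph

We assume that $D(R)$ always has $O(|R|+1)$ regions, and that the update conditions of [15] hold. These say that a conflict is decided in constant time, that an insertion destroying $k$ regions takes $O(k)$ time once they are known, and that each node of the influence graph has a bounded number of sons.

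Insert the objects in random order and let $D_i$ be the diagram of the first $i$. Let $C(F)$ be the set of objects in conflict with a region $F$. We use two known facts.

**(F1)** [15] For $l>i\ge 1$, the $l$-th object conflicts with $O(1)$ regions of $D_i$ in expectation. If these are known, the influence graph inserts it at expected cost $O(1+\log(l/i))$.

**(F2)** [14] For each fixed $j$, $E\sum_{F\in D_i}|C(F)|^j=O(i\,(n/i)^j)$. The same holds for a sample that contains each object independently with probability $i/n$.

### 2.3 Planarity Conditions

Each object has an *anchor*, which is a point of the plane, and all anchors lie in a fixed triangle. We add three conditions, verified in Section 5.1.

- **Walking.** Given one region of $D(R)$ in conflict with an object, all such regions can be found with $O(1)$ tests each.
- **Tiling.** From $D(R)$, with $O(|R|)$ tests, one can triangulate the fixed triangle into $O(|R|)$ faces and assign each face to a region of $D(R)$. An object outside $R$ whose anchor lies in a face conflicts with the region of that face.
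- **Deletion.** If $q\in R$ takes part in defining $c$ regions of $D(R)$, then $D(R)$ leaves at most $2^{O(c)}$ possibilities for $D(R\setminus\{q\})$.

## 3 Analysis of Weighted Location

We shall have to locate many points in one triangulation, each with its own prediction. Entropy-bounded location structures exist [5], but we cannot afford the tests needed to build one for each point. This section shows how the points can share the preprocessing.

The first lemma is a case of the local sorting theorem of Goddard, Kenyon, King and Schulman [19]. We include a short proof.

**Lemma 1.** *Let the $N$ vertices of a graph of maximum degree at most $d$, with $d\ge2$, carry distinct keys. The order of the two keys on every edge can be found with $O(N\log d)$ expected comparisons.*

**Proof:** Sample each vertex with probability $1/16$. Recursively solve the problem on the sample, joining two vertices when they are at distance at most 4. This graph has degree at most $d^5$.

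The sampled vertices within distance 2 of a vertex $u$ are now sorted. A binary search places $u$ among them with $O(\log d)$ comparisons. An edge $uv$ is then decided if some sampled neighbour of $u$ has its key between those of $u$ and $v$. So each $u$ has at most 32 undecided edges in expectation, and we test these directly. The total is $\sum_{j\ge0}O(16^{-j}N\cdot5^j\log d)=O(N\log d)$. ◇

The next lemma is a weighted form of the trapezoid method of Seidel and Adamy [27]; compare [5]. What matters here is how little must be known in order to build the structure.

**Lemma 2.** *Let $T$ be a triangulation of a triangle in which the left endpoint of every edge is known. Let some faces, the candidates, have positive weights $w$ of sum at most 1. Suppose that the order by abscissa of their vertices is known. With no further test, one can build a search tree that finds the candidate $\Delta$ containing a query point after at most $(1+\varepsilon)\log(1/w(\Delta))+O_\varepsilon(1)$ tests. If the point lies in no candidate, this is detected within the largest of these bounds.*

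**Proof:** We know which of two adjacent faces is above the other. By transitivity, we know the vertical order of any two faces met by a common vertical line. This order and the known abscissae determine the whole construction below.

Cut each candidate vertically through its middle vertex into two *pieces*, each with the weight of the candidate. A piece has two *ends*, its extreme abscissae.

A *zone* is the part of an open vertical slab lying between two edges that span the slab; either edge may be missing. Every piece meeting a zone will have an end inside its slab. The *load* of the zone is the total weight of these ends. The root zone is the whole plane, of load at most 4.

Let $k=2^{\lceil5/\varepsilon\rceil}$. To expand a zone, cut it along at most $k$ ends so that each open sub-slab receives at most $1/k$ of the load. In each sub-slab, the pieces that span it become leaves. The gaps between them that meet a piece become new zones.

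A piece of weight $w$ meets at most two zones of each depth $d$, and only if $d\le\log_k(4/w)$. It yields at most $k+1$ leaves in each of them. Give each such leaf the weight $w2^{-d}$. The total weight of all leaves is at most $8(k+1)$.

The search alternately chooses a sub-slab, and then a leaf or a zone within it. Each choice is among linearly ordered alternatives, of which consecutive ones are separated by a single test. An alphabetic tree [18] makes the choice with at most $\log(W/W')+2$ tests, where $W$ and $W'$ are the leaf weights remaining before and after it. These costs telescope. A leaf of a zone of depth $d$ is therefore reached after at most
$$\log\frac{8(k+1)2^d}{w}+4(d+1)\le(1+\varepsilon)\log\frac1w+O_\varepsilon(1)$$
tests. Every search ends at some leaf, and three orientation tests verify the answer. ◇

**Lemma 3.** *Let $T$ be a triangulation of a triangle with $N$ faces, and let $m$ points be given in it. Each point $q$ has its own weights $w_q$ on the faces, of sum at most 1, and lies in an unknown face $\Delta_q$. All points can be located with an expected number of tests at most*
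$$(1+O(\varepsilon))\sum_q\log\frac1{w_q(\Delta_q)}+O_\varepsilon(N+m).$$

**Proof:** Build Kirkpatrick's hierarchy [21], $T=T_0,T_1,\dots$, with $O(N)$ tests, and compare the endpoints of all its edges. The sizes decrease geometrically down to one face. Each face overlaps at most $c$ faces of each neighbouring level, for an absolute constant $c$.

Let every face pass a fraction $1/c$ of its weight to each face that it overlaps in the next level. Put $\ell_q=\log(1/w_q(\Delta_q))$. Then the face of $T_k$ containing $q$ has weight at least $2^{-\ell_q}c^{-k}$.

*One stage.* A stage has a threshold $\lambda\ge1$. Choose $k=O(1+\log\lambda)$ so that $T_k$ has at most $N/\lambda^2$ faces or has a single face. In the latter case, simply descend the hierarchy. Otherwise, the candidates of $q$ are the faces of $T_k$ of weight at least $2^{-\lambda}c^{-k}$. There are at most $t=2^\lambda c^k=2^{O(\lambda)}$ of them.

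For each point, we need to sort a list of at most $3t$ vertices by abscissa. Replace each vertex by copies that each occur in at most $\lceil t\lambda^2\rceil$ lists. This produces $O((N+m)/\lambda^2)$ copies. Join two copies if they share a list, and break ties between copies of one vertex arbitrarily. The degree is $2^{O(\lambda)}$, so Lemma 1 sorts all the lists with $O((N+m)/\lambda)$ expected comparisons.

Now search for each point not yet located, using Lemma 2. On success, descend to $T_0$ with $O(k)$ tests. The point always costs $O(\lambda)+O_\varepsilon(1)$. If $\ell_q\le\lambda$, the search succeeds, at cost $(1+\varepsilon)\ell_q+O(\log\lambda)+O_\varepsilon(1)$.

*The thresholds.* Let $\beta=e^{1/\varepsilon}$ and draw $U$ uniformly in $[0,1]$. Use the thresholds $\beta^U,\beta^{1+U},\dots$ until all points are located. The sorting costs sum to $O(N+m)$.

For a point $q$, the expected sum of the thresholds smaller than $\ell_q$ is at most $\ell_q/\ln\beta=\varepsilon\ell_q$. There are $O(\log(2+\ell_q))$ such thresholds, and the next one is at most $\beta(1+\ell_q)$. Hence $q$ costs $(1+O(\varepsilon))\ell_q+O_\varepsilon(\log(2+\ell_q))$ in expectation. This is $(1+O(\varepsilon))\ell_q+O_\varepsilon(1)$. ◇

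## 4 Accelerated Algorithms

The prior describes only the final diagram, whereas an incremental algorithm needs predictions about the intermediate ones. We obtain them by running the construction backwards.

For an insertion order $\pi$, define a distribution $Q_\pi$ on sequences of diagrams. Draw the last diagram from $\mu$. Then delete the objects in reverse order, choosing each diagram uniformly among the possibilities left by the deletion condition. Computing $Q_\pi$ requires no test.

Fix the input $S$, with $\mu(D(S))>0$. Let $D_0,\dots,D_n$ be its true diagrams for a random order $\pi$, and put
$$h_i=E\left[\log\frac1{Q_\pi(D_i\mid D_0,\dots,D_{i-1})}\right]\ge0.$$

**Lemma 4.** $\sum_{i=1}^nh_i\le\log(1/\mu(D(S)))+O(n)$.

**Proof:** Let $c_i$ be the number of regions of $D_i$ that the $i$-th object helps to define. This object is a random one among the first $i$, so $E\,c_i=O(1)$. The true sequence has probability at least $\mu(D(S))\,2^{-O(\sum c_i)}$ under $Q_\pi$. Take logarithms and expectations, and apply the chain rule. ◇

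These predictions become available one at a time, while Lemma 3 needs many at once. We therefore insert the objects in batches of geometrically increasing size, as in [3]. Each object is predicted *as if it had been inserted during the previous batch*.

Let $m_0=\lceil2/\varepsilon\rceil$ and $m_j=\lfloor(1+\varepsilon)m_{j-1}\rfloor$. Batch $j$ consists of the next $m_j$ positions of $\pi$; the last batch may be shorter. Insert batches 0 and 1 in the ordinary way. For each $j\ge2$, proceed as follows.

1. Choose $i$ so that $i+1$ is a uniformly random position of batch $j-1$. Compute the tiling of $D_i$.
2. For each object $q$ of batch $j$, let $\pi^q$ be $\pi$ with $q$ and the $(i+1)$-th object exchanged. Let $w_q$ be the distribution of the face obtained as follows. Draw the next diagram from $Q_{\pi^q}(\,\cdot\mid D_0,\dots,D_i)$. Choose uniformly a region of $D_i$ that is absent from it. Choose uniformly a face assigned to that region. If a choice is impossible, no face is produced.
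3. Locate the anchors of the batch by Lemma 3, and find all their conflicts in $D_i$ by walking.
4. Insert the batch with the influence graph, starting from these conflicts.

**Theorem 5.** *Under the conditions of Section 2, for every prior $\mu$ and every $\varepsilon>0$, there is a randomized algorithm that always computes $D(S)$ and, on every input $S$, makes an expected number of tests at most*
$$(1+\varepsilon)\log\frac1{\mu(D(S))}+O_\varepsilon(n).$$

**Proof:** The weights affect only the cost, so the algorithm is correct. All positions in batch $j$ are $O(i)$, and the values of $i$ sum to $O_\varepsilon(n)$ over all batches. By (F1), the tilings, the walks and the insertions cost $O_\varepsilon(n)$ in total. So do the additive terms of Lemma 3.

Consider an object $q$ of batch $j$. Let $\Delta_q$ be the face containing its anchor and $F_q$ the region of that face. Let $k_q$ be the number of regions of $D_i$ in conflict with $q$, and let $d_F$ be the number of faces assigned to a region $F$. Let $D'$ be the true diagram of the first $i$ objects together with $q$. Since $F_q$ is one of the $k_q$ regions absent from $D'$,
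$$\log\frac1{w_q(\Delta_q)}\le\log\frac1{Q_{\pi^q}(D'\mid D_0,\dots,D_i)}+\log k_q+\log d_{F_q}.$$

Fix $i$ and the position of $q$. Then $\pi^q$ is a uniformly random order whose true diagrams begin with $D_0,\dots,D_i,D'$. Hence the first term has expectation exactly $h_{i+1}$. The second has expectation $O(1)$ by (F1).

For the third term, let $n_F$ be the number of objects of the batch in conflict with $F$. Then
$$\sum_q\log d_{F_q}\le\sum_{F:\,d_F\geq1}\left(n_F^2+\log^2d_F\right).$$
The batch is a random set of $O(i)$ remaining objects, so $E\sum n_F^2=O(i)$ by (F2). Also $\sum\log^2d_F=O(\sum d_F)=O(i)$.

Finally, average over $i$. The first terms of batch $j$ contribute at most $m_j/m_{j-1}\le1+\varepsilon$ times the sum of $h_l$ over the positions $l$ of batch $j-1$. Summing over $j$ and applying Lemmas 3 and 4 gives $(1+O(\varepsilon))\log(1/\mu(D(S)))+O_\varepsilon(n)$. Rescale $\varepsilon$. ◇

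**Corollary 6.** *Consider algorithms that never give a wrong answer.*

1. *If the inputs under consideration have $M$ different diagrams, the optimal worst-case expected number of tests lies between $\log M$ and $(1+\varepsilon)\log M+O_\varepsilon(n)$.*
2. *If the input is drawn from any distribution, and its diagram has entropy $H$, the optimal expected number of tests lies between $H$ and $(1+\varepsilon)H+O_\varepsilon(n)$.*
3. *Suppose an algorithm asks arbitrary yes/no questions about the whole input, $t(S)$ of them in expectation on input $S$. Then another algorithm makes at most $(1+\varepsilon)t(S)+O_\varepsilon(n)$ expected tests on every input $S$.*

**Proof:** The lower bounds are Shannon's bound for prefix codes. For the upper bounds in 1 and 2, let $\mu$ be the uniform distribution and the distribution of the diagram, respectively.

For 3, fix the random choices of the algorithm. Give each diagram the sum of $2^{-\text{depth}}$ over the leaves that output it, and then average over the random choices. The total weight is at most 1 by Kraft's inequality; normalize it to obtain $\mu$. By Jensen's inequality, $\log(1/\mu(D(S)))\le t(S)$. ◇

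## 5 Applications

### 5.1 Four Classical Problems

As usual, we enclose the data by three distant points or segments, treated symbolically. This adds $O(\log n)$ bits to the result. Splitting the weight of a result evenly among its possible extensions changes Theorem 5 only in the linear term.

**Delaunay triangulations and convex polytopes.** Consider points of $\mathbb R^3$ that are all vertices of their lower hull. Delaunay triangulation is the case of points on a paraboloid. For a set in convex position, find the highest point with $n-1$ comparisons and send it to vertical infinity by a projective map. The other points are then all vertices of the lower hull.

A region is an edge with its two incident triangles. A point conflicts with it if it lies below the plane of either triangle. The update conditions hold [6, 15], and the regions in conflict with a point are connected.

The anchor is the vertical projection. The projected hull is the tiling, and each triangle is assigned to one of its edges. A new point is a vertex of the final hull, so it lies below the triangle that contains its anchor. Deleting a vertex of degree $d$ leaves a polygon with at most $4^d$ triangulations.

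**Vertical visibility maps of disjoint segments.** The regions are the trapezoids [15, 26], and the anchor is the left endpoint. Walking follows the segment through the vertical walls. For the tiling, merge the wall endpoints on the two sides of each segment, with $O(|R|)$ comparisons, and triangulate each trapezoid. After a segment is deleted, the map is determined by the interleaving of the walls that ended on it from above and from below. This leaves at most $2^c$ possibilities.

**Voronoi diagrams of disjoint segments.** We use the regions of [15]. A region is a Voronoi edge, and a segment conflicts with it if it meets an empty disk centred on that edge. The part of the diagram destroyed by an insertion is a tree, whose leaves are the vertices of the new cell. This gives walking. It also gives deletion, since there are $2^{O(d)}$ plane binary trees on $d$ given leaves.

For the tiling, join each Voronoi vertex to its nearest point on each of its three sites, as in [25]. This gives one polygon with $O(1)$ corners for each Voronoi edge, and the polygon is covered by the empty disks centred on that edge. Clip the polygons to the fixed triangle and triangulate them as above. The anchor is an endpoint.

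Thus Theorem 5 and Corollary 6 hold for all four problems.

### 5.2 Some Kinds of Information

By Corollary 6, $O(n)$ tests suffice *if and only if* the information leaves $2^{O(n)}$ possible results. This criterion covers imprecise points confined to arbitrary regions, points that have moved subject to arbitrary constraints, and any partial description of the result. Likewise, the entropy bound of [2] holds, for the number of tests, with no independence assumption.

As a concrete example, let $G$ be a given triangulation of the points. Sleator, Tarjan and Thurston [28] show that $2^{O(n+f)}$ labelled triangulations can be reached from $G$ by at most $f$ flips. For each $f\ge0$, spread the weight $2^{-f-1}$ evenly over them. Theorem 5 then computes the Delaunay triangulation with $O(n+f)$ expected tests, where $f$ is its unknown flip distance from $G$. This is another bound asked for in [7], although we obtain it only for the number of tests.

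### 5.3 Accelerated Delaunay Triangulation Knowing an Approximation

From now on we count all operations of a real RAM. Let $P$ be a set of $n$ points, and let $G$ be a connected plane straight-line graph on $P$, given with the cyclic order of the edges at each vertex.

Let $X_c$ be the number of crossings between $G$ and the Delaunay triangulation. If $G$ is a triangulation, let $X_v$ be the number of pairs formed by a triangle of $G$ and a point inside its circumcircle. Otherwise put $X_v=\infty$. Let
$$K=2+\min(X_c,X_v)/n,$$
and suppose for now that a power of two $\bar K\ge K$ is known.

The *tour* is a simple closed curve that runs very closely around a spanning tree of $G$. We list the points in the order in which the tour first passes next to them. The algorithm uses nothing else about $G$. It learns where this list tends to go next.

**Samples.** Let $R_1=P$, and obtain $R_{2s}$ by keeping each point of $R_s$ with probability $1/2$. Stop at $s^*$, the least power of two that is at least $\sqrt n$. Abandon the run in the unlikely event that $R_{s^*}$ is empty. Add the three distant points to every sample, and let $T_s$ be the Delaunay triangulation of $R_s$. As above, a point conflicts with an edge if it lies inside the circumcircle of an incident triangle.

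**Sectors.** Take a site $a\in P\cap R_s$ and an edge $e$ of $T_s$ at $a$, with dual Voronoi edge $xy$. The triangle $axy$ is a *sector*. The sectors have disjoint interiors and cover $P$.

If $q$ lies in this sector, then every point $p$ closer to $q$ than $a$ is conflicts with $e$. Indeed, the halfplane $\{z:|zp|\ge|za|\}$ contains $a$ but not $q$, so it cannot contain both $x$ and $y$. In particular, $q$ itself conflicts with $e$, unless $q=a$.

**Districts.** Let $\rho=\lceil s^{1/4}\rceil$. Partition the triangles of $T_s$ into *districts* of at most $\rho$ triangles, so that $O(|T_s|/\sqrt\rho)$ *border* edges separate different districts. Planar separators do this in linear time [22]; dividing the diagram of a sample in this way is an idea of [16].

Assign each sector to the district of one triangle incident to its edge. A district then has at most $6\rho$ sectors. The district of a point is that of its sector.

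Each district has a *dictionary*, which stores the sectors of at most $s^2$ districts. Dynamic planar point location is possible with logarithmic query time and polylogarithmic amortized insertion time [4]. So a dictionary is searched in $O(\log s)$ time, and a sector is inserted in $\log^{O(1)}s$ amortized time.

**Locating a point $q$ at level $s$.** At level $s^*$, use a static structure, with query time $O(\log n)=O(\log s^*)$. At a level $s<s^*$, let $\gamma$ be the district of the previous point located at this level, and search the dictionary of $\gamma$. If the search fails, or there is no previous point, we have a *miss*, and we do the following.

1. Locate $q$ at level $2s$, obtaining a sector with site $a$ and edge $e$.
2. Find the nearest site of $q$ in $R_s$ by scanning $a$ and $C(e)\cap R_s$, as in [13]. Find the sector of $q$ by binary search around that site.
3. With probability $1/\rho$, insert the district of $q$ into the dictionary of $\gamma$, if that dictionary exists and is not full.

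**The algorithm.** Build $T_{s^*}$ by the ordinary incremental algorithm. Then perform one round for each $u=s^*/2,\dots,2,1$:

1. Put $s_0=\min(s^*,(2u\bar K)^{32})$ and empty the dictionaries of the levels $s\ge s_0$.
2. Locate the points of $R_u\setminus R_{2u}$ at level $s_0$, in the order of the list.
3. Insert them in random order with the influence graph, starting from their conflicts in $T_{s_0}$. Record their conflicts with $T_{2u}$ along the way.
4. Store $T_u$ with its sectors and districts.

The analysis starts from a crossing argument of [15].

**Lemma 7.** *Let $p,q$ lie in a closed disk whose interior contains no point of a sample $R$. If the segment $pq$ properly crosses a Delaunay edge $ab$ of $R$, then $p$ or $q$ conflicts with $ab$.*

**Proof:** Lift the points to the paraboloid. Over the crossing point, the lifted segment $pq$ is not above the plane of the disk, and the lifted segment $ab$ is not below it. By general position, $pq$ passes strictly below $ab$. Hence $p$ or $q$ is below the plane of a triangle incident to $ab$. ◇

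The next proof uses the sampling method of [14].

**Lemma 8.** *Consider arcs that are disjoint except at their endpoints and that cross the edges of a triangulation with $N$ faces $Y$ times in total, avoiding its vertices. They determine $O(N+\sqrt{NY})$ distinct pairs (first face, last face).*

**Proof:** Let $g=2+\lceil\sqrt{Y/N}\,\rceil$. At most $Y/g$ arcs have $g$ or more crossings, and at most $N$ pairs have equal faces. For each of the $M$ other unordered pairs, choose one arc visiting at most $g$ faces.

Mark each face with probability $1/g$. Keep an arc if its two end faces are marked and no other face that it visits is marked. This has probability at least $1/(4g^2)$. The kept arcs, shortened to run between their end faces, draw a simple planar graph on the marked faces. Hence $M/(4g^2)\le3N/g$, and $M=O(gN)$. ◇

A *step* of a subsequence of the list is a pair of consecutive points in it.

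**Lemma 9.** *For each $s<s^*$ there are random variables $U$ and $V$ with*
$$E\,U=O(nKs^{-1/16}),\qquad E\,V=O(n\sqrt{K/s})$$
*and the following property. In every subsequence of the list that avoids $R_s$, after at most $U$ steps are removed, the remaining steps use at most $V$ distinct pairs of districts.*

**Proof:** Call a point of $P\setminus R_s$ *bad* if it conflicts with a border edge, and *good* otherwise. By Cauchy–Schwarz and (F2), the expected number of bad points is
$$O\left(\sqrt{\frac n{s\sqrt\rho}\cdot ns}\right)=O(ns^{-1/16}).$$
Remove the steps that contain a bad point.

The triangles in conflict with a good point are connected, have no border edge, and include the triangle containing the point. So the district of a good point is the district that contains it geometrically. Lemma 7 now gives:

(∗) Good points in a closed disk whose interior avoids $R_s$ have the same district.

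*Case $X_c\le X_v$.* Cover each tree edge with the Delaunay triangles of $P$ through which it passes. This takes one more triangle than the edge has crossings. Let $\omega(p)$ be the number of these triangles, counted with multiplicity, that have $p$ as a vertex. Then $\sum\omega(p)\le3nK$.

For the analysis only, enlarge $R_s$ to a set $R'$ by adding each $p$ independently with probability $\theta(p)=\min(1,\omega(p)/(Ks))$. (Weighted samples are also used in [7].) Let $T'$ be the Delaunay triangulation of $R'$. Its expected size is $O(n/s)$.

Let $\kappa(p)$ be the number of edges of $T'$ in conflict with $p$. It is 0 if $p\in R'$. Otherwise it is at most twice the degree of $p$ in the triangulation of $R'\cup\{p\}$, and this degree does not depend on whether $p$ was added. Therefore
$$E\sum_p\theta(p)\kappa(p)\le2\,E\sum_{p\in R'}\deg_{T'}(p)=O(n/s).$$
Since $\theta(p)=1$ implies $\kappa(p)=0$, we obtain $E\sum\omega(p)\kappa(p)=O(nK)$.

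Consider an edge of $T'$ that crosses a tree edge. Either it is a Delaunay edge of $P$, or it properly crosses a side of a covering triangle. In the second case it conflicts with a vertex of that triangle, by Lemma 7. So the tree has at most $X_c+\sum\omega(p)\kappa(p)$ crossings with $T'$. The tour has twice as many, plus $O(|T'|)$ near the sites. This is $O(nK)$ in expectation.

The steps of any subsequence correspond to disjoint arcs of the tour. By (∗), the good points of a closed triangle of $T'$ share a district. Lemma 8 and Cauchy–Schwarz give the bound on $V$.

*Case $X_v<X_c$.* Extend $G$ by the Delaunay triangles that use a distant point; this creates no violation. Call a triangle *clean* if its circumdisk has no point of $R_s$ inside and at least two of its vertices are good.

In expectation, at most $X_v/s$ triangles fail the first condition. By planarity, the number failing the second is at most six times the number of bad points and sites.

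By (∗), the good vertices of a clean triangle share a district. Two adjacent clean triangles share a good vertex. Hence a step between good points stays in one district if its arc visits only clean triangles. The tour enters each triangle at most three times, so each unclean triangle meets $O(1)$ steps. Remove these steps as well. The remaining pairs have the form $(\gamma,\gamma)$, and their expected number is $O(n/s)$. ◇

**Lemma 10.** *In any round, the expected time spent on the misses at level $s$, including the searches they cause at level $2s$, is $O(nKs^{-1/32})$.*

**Proof:** *The number of misses.* Let $n_\gamma$ be the number of points outside $R_s$ in district $\gamma$. Each of them conflicts with the edge of its sector, so (F2) gives $E\sum n_\gamma^2=O(\rho ns)$. A dictionary can become full only if $n_\gamma\ge s^2$. Such districts contain $O(n\rho/s)$ points in expectation.

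The points located at level $s$ form a subsequence of the list that does not depend on the coins tossed at this level. A pair of districts whose dictionary never becomes full causes at most $\rho$ misses in expectation before it is learned. By Lemma 9, the expected number of misses is
$$O(1+EU+\rho\,EV+n\rho/s)=O(nKs^{-1/16}).$$
Each miss costs $\log^{O(1)}s$ in expectation for dictionary operations.

*The cost of step 2.* For a point $q$, this cost is $d(q)=O(1+|C(e)\cap R_s|+\log\deg a')$, where $a'$ is its nearest site in $R_s$. We show that $E\sum_{q\in P\setminus R_s}d(q)^2=O(n)$.

The scans contribute at most $\sum_{e\in T_{2s}}|C(e)|\,|C(e)\cap R_s|^2$. Given $R_{2s}$, the number $|C(e)\cap R_s|$ is binomial with mean at most $|C(e)|/s$. So (F2) bounds this contribution by $O(n)$.

For the binary searches, let $n_a$ be the number of points whose nearest site is $a$. In a cone of angle $60^\circ$ with apex $a$, none of these points is farther from $a$ than the first other site in the cone. Thus $n_a$ is dominated by one plus a sum of six geometric variables of mean $s$, and $E\sum_an_a^2=O(ns)$. Also $\sum_a\log^4\deg a=O(|R_s|)$. Cauchy–Schwarz gives $E\sum_an_a\log^2\deg a=O(n)$, as claimed.

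A last application of Cauchy–Schwarz bounds the expected sum of $d(q)$ over the misses by $O(\sqrt{n\cdot nKs^{-1/16}})=O(nKs^{-1/32})$. ◇

**Theorem 11.** *Given $G$, the Delaunay triangulation of $P$ can be computed on a real RAM in expected time*
$$O\left(n\log\left(2+\frac{\min(X_c,X_v)}n\right)\right).$$
*Neither $X_c$ nor $X_v$ needs to be known.*

**Proof:** Building $T_{s^*}$ takes $O(n)$ expected time. In round $u$, the searches at level $s_0$ cost $O((n/u)\log s_0)$.

The insertions satisfy the same bound. Indeed, the overall insertion order is uniformly random and independent of the sample sizes, so (F1) applies. Moreover $E[\,|R_u|/|R_{s_0}|\,\mid\,|R_u|\,]=O(s_0/u)$.

If $s_0=s^*$, there are no misses. Otherwise Lemma 10 bounds their cost, over all levels, by $O(nKs_0^{-1/32})=O(n/u)$. The remaining work in the round is $O(n/u)$. Summing $O((n/u)\log(2u\bar K))$ over the rounds gives $O(n\log\bar K)$.

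To dispense with $\bar K$, try $\bar K=2,4,16,256,\dots$ with fresh random choices. Stop each run after $Cn\log\bar K$ operations, for a large constant $C$. Once $\bar K\ge K$, a run finishes with probability at least $3/4$, while the time limits only double. The expected total is $O(n\log K)$. ◇

## 6 Conclusion

For the four problems of Section 5.1, the value of additional information is now determined up to a factor $1+\varepsilon$ and a linear term. The number of tests needed is the entropy that the information leaves in the result. No special structure of the information is required, and no test stronger than the usual ones helps.

For approximate triangulations, the gain is obtained in actual running time. Theorem 11 is linear as soon as the given graph has $O(n)$ crossings with the result. This includes the spanning tree considered by Devillers, which has none.

Three questions remain open. Theorem 5 does not bound the time spent choosing the tests; in particular, we do not know whether $O(n+f)$ running time is possible for flip distance $f$. We do not know whether randomization is necessary. Finally, Fredman's bound has leading constant exactly 1, and it would be interesting to remove $\varepsilon$ from ours.
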